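# Determining the Step Length Distribution of a Greedy Forager in a Strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a forager that always moves to the nearest unvisited target, among targets scattered at random in an infinite strip. Simulations have suggested Lévy laws for its step lengths at intermediate widths, with exponents between 2.2 and 2.8, and a short-range law in thin strips. We prove that, at every width, the step lengths have a limiting distribution whose positive moments are finite exactly below order one. The only possible Lévy exponent is 2. More precisely, either the tail is of order $1/l$ at all large $l$, or it is asymptotically a sum of exponentials with widely separated ranges. All sufficiently thin strips are of the second kind and follow no power law.

## 1. Introduction

The movements of foraging animals are often described by Lévy distributions of step lengths, $P(l)\sim l^{-\alpha}$. The value $\alpha=2$ has been proposed as optimal for random searches [1], and exponents close to it have been measured for spider monkeys [2]. Such patterns need not reflect a random strategy: they can also result from a deterministic rule applied in a disordered environment.

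Boyer, Miramontes, Ramos-Fernández, Mateos and Cocho [3] illustrated this with a "greedy" walker, related to the tourist walk of [4], which always goes to the nearest unvisited target. In a strip about ten target spacings wide, their simulations gave $\alpha\simeq2.7$. Santos et al. [5] fitted width-dependent exponents between 2.2 and 2.8, and an exponential law in very thin strips. Boyer [6] found logarithmic oscillations in related quantities and proposed a critical width, near which $\alpha\simeq 2$. Rigorous work has concentrated on whether all targets are visited [7], notably on a line with doubly marked targets [8] and on two lines [9]. We know of no published proof that the steps in a strip are heavy-tailed.

Here we obtain the tail of the step length distribution for the strip model of [3], without approximating the dynamics. Section 2 states the result. Section 3 shows that the order of visits is determined locally. Sections 4 and 5 follow this order through successive length scales, and Section 6 returns to a single trajectory.

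## 2. The "greedy" walk in a strip

The targets form a Poisson process of density $l_0^{-2}$ in an infinite strip of width $L$. The walker starts at a fixed point of abscissa 0. It $(a)$ moves to the nearest available target, in Euclidean distance, and $(b)$ never revisits a target.

We take $l_0^2/L$ as the unit of length. The abscissas $x_p$ of the targets $p$ then form a Poisson process of rate 1, and the width becomes $w=(L/l_0)^2$. The letters $c,C$ denote positive absolute constants that may change from line to line. The meaning of "large", and the constants in $O(\cdot)$, may depend on $w$.

**Theorem.** *For every $w>0$ there is a nonrandom probability distribution, with tail $N(l)$, such that for each $l$ the fraction of the first $n$ steps longer than $l$ tends almost surely to $N(l)$. Exactly one of the following holds as $l\to\infty$.*

**(A)** $\ c\le\liminf lN(l)\le\limsup lN(l)\le1$.

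**(B)** *There are lengths $R_k\to\infty$ such that*
$$N(l)=\sum_k\frac{e^{-l/R_k}}{R_k}+o(1/l).\tag{1}$$
*For large $k$ they satisfy $\ln R_{k+1}\ge c\ln^2R_k$ and $N(3R_k^2)\le e^{-c\ln^2R_k}$.*

*The widths of type* (B) *form an open set containing an interval $(0,w_0)$.*

In case (B), $lN(l)$ has lower limit $0$ and upper limit exactly $1/e$. Thus, at every width,
$$c\le\limsup_{l\to\infty}lN(l)\le1.\tag{2}$$
The mean step length is therefore infinite, all moments of order between 0 and 1 are finite, and a law $P(l)\sim l^{-\alpha}$ is impossible unless $\alpha=2$.

The mechanism behind (1) is simple. A walker that clears the strip from left to right leaves rare targets behind. These are nearly Poissonian, with some spacing $R_k$, and are later collected from right to left. That sweep leaves much rarer targets, with spacing $R_{k+1}$, and the process repeats.

## 3. Locality and order of visits

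We say that a target lies in an interval when its abscissa does. Configurations are assumed free of ties in abscissas and distances, as is almost surely the case. We often use
$$|x_p-x_q|\le|p-q|\le|x_p-x_q|+w .$$

Let $J^m$ be the interval $J$ enlarged by $m$ on each side. We say that $J^m$ *decides* $J$ if the targets of $J$ are visited in the same order by all greedy walks that start to the left of $J^m$, whatever finite configuration is placed outside $J^m$. This event depends only on the targets in $J^m$.

**Lemma 1.** *There is a nondecreasing function $\kappa(w)\ge1+\sqrt w$ such that, for every bounded interval $J$,*
$$\Pr(J^m\text{ does not decide }J)\le\delta(m):=\kappa(w)\,m^{-1/2}.$$

*Proof.* Put $D=1+2w+136w^2$. The *tour* $p_1,p_2,\dots$ of an interval $W$ is the greedy walk on the targets of $W$ alone, started at the leftmost one. Set $\lambda_1=D$ and $\lambda_i=|p_i-p_{i-1}|$ for $i\ge2$. Let $\Delta(p)$ be $D$ plus the distance from $x_p$ to the nearer end of $W$. Call $i$ *exposed* if $i=1$ or $\lambda_i>\Delta(p_{i-1})$. Call an exposed $i$ *ambiguous* if
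$$|x_{p_j}-x_{p_i}|\le2w^2/\lambda_i\quad\text{for some }j>i.\tag{3}$$

*Step 1: deviations require ambiguity.* Suppose that $W$ is flanked by two empty intervals of length $D$. Consider a walk started to their left, or at $p_1$. Suppose its $i$th visit in $W$ is the first to differ from the tour, and is made to $p_j$. We claim that $i$ is exposed and that this $j$ satisfies (3).

Since $D>w$, the walk cannot jump over $W$ while $W$ contains an unvisited target. If $i=1$, it enters from a horizontal distance at least $D$, so $0\le x_{p_j}-x_{p_1}\le w^2/(2D)$.

If $i\ge2$, the walk must have left $W$ from $p_{i-1}$, so $i$ is exposed. Suppose it exited to the left; the other case is symmetric. All unvisited targets of $W$ then lie to the right of $p_{i-1}$, and the walk re-enters from the left. Let $h=x_{p_i}-x_{p_{i-1}}\ge\lambda_i-w\ge\lambda_i/2$. Since $p_i$ is nearer than $p_j$ to $p_{i-1}$, comparing squared distances gives $x_{p_i}-x_{p_j}\le w^2/h$. Since $p_j$ is nearer than $p_i$ to a point further left, $x_{p_j}-x_{p_i}\le w^2/h$. This proves the claim.

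*Step 2: ambiguity is rare.* Steps longer than $s$ start from points more than $s$ apart, a standard observation on nearest-neighbor tours [10,11]. For $s\ge D$, the exposed steps with $s<\lambda_i\le2s$ therefore start at abscissas more than $s/2$ apart, all within $2s$ of an end of $W$. There are at most eight of them. Summing over dyadic ranges gives $\sum1/\lambda_i\le16/s$ over exposed $i$ with $\lambda_i>s$.

For a Poisson process $\Pi$ of intensity $\mu$, Mecke's formula [12] states that $\mathbb E\sum_{q\in\Pi}f(q,\Pi\setminus\{q\})=\int\mathbb Ef(q,\Pi)\,\mu(dq)$ for $f\ge0$. Deleting $p_j$ does not change $p_1,\dots,p_i$ when $j>i$, and (3) confines $p_j$ to an interval of length $4w^2/\lambda_i$. Hence
$$\Pr(\text{some }i\text{ with }\lambda_i>s\text{ is ambiguous})\le64w^2/s.\tag{4}$$
The same bound holds if the targets in part of $W$ are fixed and we count only $p_j$ in the remaining part. Including $i=1$, a tour has an ambiguous index with probability at most $68w^2/D\le1/2$.

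*Step 3: shielding $J$.* By enlarging $\kappa$, we may assume $s=\sqrt m\ge2D$. Each margin of $J^m$ contains $\lfloor s/2\rfloor$ disjoint blocks, each made of a core of length $s$ and two flanks of length $D$. A block is good if its flanks are empty and its core has a nonempty tour without ambiguity. Blocks are good independently, with probability at least $e^{-2D}/4$.

On each side, examine the blocks from the outside inward and stop at the first good one. Let $W$ be the smallest interval containing both chosen cores. The region between the chosen blocks is still Poissonian.

Suppose that a walk from the left first deviates from the tour of $W$ by visiting $p_j$ instead of $p_i$. By (3), $|x_{p_j}-x_{p_i}|<D$. If either target were in a chosen core, both would be in that core. This is impossible, because by Step 1 both the walk and the tour of $W$ follow that core's own tour. Thus both targets lie between the blocks, and
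$$s\le\Delta(p_i)\le\Delta(p_{i-1})+\lambda_i<2\lambda_i .$$
By (4), the total failure probability is at most $2(1-e^{-2D}/4)^{\lfloor s/2\rfloor}+128w^2/s$. This is at most $\kappa/s$ for a suitable $\kappa$. ∎

Almost surely, every bounded interval is decided by a large enough enlargement. The resulting orders are consistent and define a stationary total order $\prec$ on all targets. We read $p\prec q$ as "$q$ is later than $p$". On each bounded interval, $\prec$ is the order of an actual greedy walk coming from the left.

If an event $E$ depends on the ordered targets of $J$, Lemma 1 gives *local versions* $E^-\subset E\subset E^+$. They depend only on the targets in $J^m$ and satisfy $\Pr(E^+\setminus E^-)\le\delta(m)$. For events $E,E'$ whose intervals are at least $2m$ apart, it follows that
$$|\Pr(E\cap E')-\Pr(E)\Pr(E')|\le2\delta(m).\tag{5}$$

Define $N(l)$ as the mean number, per unit length, of targets with no later target within distance $l$. Section 6 identifies it with the frequency in the theorem. An *$l$-peak* is a target with no later target within *horizontal* distance $l$. Let $M(l)$ be the density of $l$-peaks. They are more than $l$ apart, so
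$$lM(l)=\Pr([0,l)\text{ contains an }l\text{-peak})\le1,\qquad M(l)\le N(l)\le M(l-w).\tag{6}$$
In particular, $N$ is the tail of a probability distribution and $\limsup lN(l)\le1$.

The first target to the right of $a$ that is later than $a$ is said to *overtake $a$ on the right*. Their horizontal distance is the *right gap* of $a$, which is infinite if there is no such target. Left gaps are defined likewise. The next lemma is a strip analogue of the doubling criterion used on the line in [8].

**Lemma 2.** *Let $r$ overtake $a$ on the right, and let $w\le d<(x_r-x_a)/3$. The last target of $[x_r-3d,x_r)$, if there is one, does not lie in $[x_r-d,x_r)$. The mirror statement also holds.*

*Proof.* Suppose that this last target $b$ lies in $[x_r-d,x_r)$. We have $b\prec a\prec r$. Between its visits to $b$ and $a$, the walker must step from some $p$ with $x_p\ge x_r-d$ to some $q$ with $x_q<x_r-3d$. Then
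$$|p-q|>x_p-x_r+3d\ge|x_p-x_r|+w\ge|p-r| ,$$
although $r$ is unvisited. This is a contradiction. The argument does not depend on where the walk starts, so it also gives the mirror statement. ∎

## 4. Stragglers and changes of scale

Divide the axis into cells of length $l$. Consecutive cells *ascend* if they are nonempty and their last targets become later from left to right. They *descend* if the same holds from right to left. Let $v(l)$ be the probability that two adjacent cells fail to ascend, and $u(l)$ the probability that they fail to descend. Then $1\le u+v\le1+2e^{-l}$, and
$$v(t)\le2(t/l)\,v(l),\qquad u(t)\le2(t/l)\,u(l)\qquad(t\ge l),\tag{7}$$
$$lM(2l)\le\min\{u(l),v(l)\},\tag{8}$$
$$4lM(l)\ge(1-u(l))(1-v(l))-2\delta(l).\tag{9}$$

For (7), cover $[0,t+l)$ by cells of length $l$ with a boundary at $t$, and use a union bound. For (8), a cell containing a $2l$-peak neither ascends with its right neighbor nor descends with its left neighbor. For (9), take six cells. If the first two ascend and the last two descend, one of the middle four contains an $l$-peak, and (5) applies.

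The next lemma describes what follows a nearly monotone scale. Set $H=10^4$.

**Lemma 3.** *There is an absolute $\varepsilon_0>0$ with the following property. Suppose $\varepsilon\le\varepsilon_0$, $v(l)\le\varepsilon$ and $\delta(l)\le\varepsilon^2$. For every interval $I$ of length $t\ge l$,*
$$\Pr(\text{a right gap of length}\ge l\varepsilon^{-1/2}\text{ ends in }I)\le2(t/l)\,e^{-c\ln^2\varepsilon}.\tag{10}$$
*Moreover, either* (i) *$v(Hl)\le\varepsilon/2$, or* (ii) *there is $R\in[cl/\varepsilon,Cl/\varepsilon]$ such that*
$$|tM(t)-(t/R)e^{-t/R}|\le C\varepsilon^{1/4}\qquad(2l\le t\le2l\varepsilon^{-2}),\tag{11}$$
$$u(t)\le Ce^{-ct/R}+C(t/l)\,e^{-c\ln^2\varepsilon}\qquad(t\ge l).\tag{12}$$
*The mirror statement holds with $u$ and $v$ exchanged.*

*Proof.* The hypotheses imply $l\ge w$ and $e^{-l}\le\varepsilon^2$. Every ingredient below is symmetric between left and right.

*Step 1: long gaps rarely end.* Suppose that $r\in[0,l)$ ends a right gap of length at least $10^{n+1}l$. For $1\le j\le n$, put $s=10^jl$ and apply Lemma 2 with $d=3s$. Either $[x_r-9s,x_r)$ is empty, or its last target lies in $[-9s,-2s)$. In both cases the eight cells of length $s$ in $[-9s,-s)$ fail to ascend.

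The outer local versions of these $n$ events, with margin $l$, are independent. By (7), the $j$th has probability at most $14\cdot10^j\varepsilon+\varepsilon^2\le10^{j+2}\varepsilon$. Therefore
$$\Pr(\text{a right gap of length}\ge10^{n+1}l\text{ ends in }[0,l))\le(10^{n+2}\varepsilon)^n.\tag{13}$$
Taking the largest $n$ with $10^{n+2}\le\varepsilon^{-1/2}$ proves (10).

Call a target a *straggler* if its right gap is at least $Hl$. Taking $n=3$ shows that, in a given interval of length $t\ge l$, the gap of some straggler ends with probability at most $C(t/l)\varepsilon^3$.

*Step 2: stragglers are nearly Poissonian.* Let $Q(t)$ be the probability that $[0,t)$ contains no straggler. A straggler prevents an ascent at scale $l$, so
$$1-Q(t)\le\lceil t/l\rceil\varepsilon.\tag{14}$$
Conversely, $v(Hl)\le1-Q(Hl)+e^{-Hl}$. Assume that (i) fails. Then $Q(Hl)\le1-\varepsilon/3$.

With $h=(H+2)l$, (5) and (14) give, for all $s,t\ge0$,
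$$Q(t+h+s)\le Q(t)Q(s)+2\varepsilon^2,\qquad|Q(t+s)-Q(t)Q(s)|\le C\varepsilon.\tag{15}$$
Iterating the first inequality gives $Q(j(h+Hl))\le(1-\varepsilon/3)^j+6\varepsilon$. Since $Q$ is continuous, $Q(R)=1/e$ for some $R\le Cl/\varepsilon$. By (14), $R\ge cl/\varepsilon$.

Put $k=\lceil\varepsilon^{-1/2}\rceil$ and $y=Q(R/k)$. The second inequality in (15) gives
$$|Q(jR/k)-y^j|\le C\varepsilon\min\{j,(1-y)^{-1}\}.$$
At $j=k$ this shows that $y=e^{-\theta/k}$ with $|\theta-1|\le C\sqrt\varepsilon$. The error is then at most $C\sqrt\varepsilon$ for every $j$. By monotonicity,
$$|Q(t)-e^{-t/R}|\le C\sqrt\varepsilon\qquad(t\ge0).\tag{16}$$

*Step 3: peaks.* Let $F(t)$ be the density of stragglers that have no other straggler within horizontal distance $t$ on their left. Decomposing according to the first straggler to the right of 0 gives $1-Q(t)=\int_0^tF$. Since $F$ is nonincreasing,
$$\frac{Q(t)-Q(t+\eta t)}{\eta}\le tF(t)\le\frac{Q(t-\eta t)-Q(t)}{\eta}.$$
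With $\eta=\varepsilon^{1/4}$, (16) yields $|tF(t)-(t/R)e^{-t/R}|\le C\varepsilon^{1/4}$.

Let $t\ge Hl$, and suppose that no straggler's gap ends in $[-t,2t]$. Then $p\in[0,t)$ is a $t$-peak exactly when it is counted by $F(t)$. Indeed, a peak is a straggler, and any straggler within $t$ on its left would be overtaken at or before $x_p$. Conversely, a straggler $p$ now has right gap greater than $t$. If a target of $[x_p-t,x_p)$ were later than $p$, the last target of that interval would also be a straggler.

The interval $[0,t)$ contains at most one target of each kind, so $|tM(t)-tF(t)|\le C(t/l)\varepsilon^3$. This proves (11) for $t\ge Hl$. For $2l\le t\le Hl$, both terms in (11) are at most $C\varepsilon$, by (8) and the lower bound on $R$.

*Step 4: reversal.* By Step 1 and $Q(R)=1/e$, the interval $[0,R)$ contains a target with right gap at least $R$ with probability at least $1-1/e-C\varepsilon^2$. The inner local version of this event, with margin $R$, has probability at least $1/2$ and depends on an interval of length $4R$. So $[0,t)$ contains such a target except with probability $2^{-\lfloor t/4R\rfloor}$. If its gap does not end in $[0,2t)$, and $[t,2t)$ is nonempty, the two cells of length $t$ descend. Now (10) gives (12). ∎

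## 5. Successive ranges of step lengths

To iterate Lemma 3 usefully, we must prevent alternative (i) from holding forever. We do so with local configurations that force a target to be visited late.

A *lever* of length $t$ is an event depending only on the targets in $[0,t)$, on which one of the following holds almost surely.

- For a *right lever*, the last target of $[0,4t/3)$ lies in $[0,t/3)$.
- For a *left lever*, the last target of $[-t/3,t)$ lies in $[2t/3,t)$ and precedes every target to the right of $t$.

**Lemma 4.** *Let $t_i=100w\cdot30^i$. There are right and left levers of length $t_i$, with probabilities $\pi_i^+>0$ and $\pi_i^->0$, such that for $i\ge1$*
$$\pi_{i+1}^+\ge\pi_i^+\max\{(\pi_{i-1}^-)^{900},\ 1-900\,v(t_{i-1})-\delta(t_{i-1})\}.\tag{17}$$
*The same holds with the signs exchanged and $u$ in place of $v$.*

*Proof.* First let $t=t_0$ or $t_1$, and put $h=w/10$. We prescribe finitely many sites, require exactly one target within $h/100$ of each, and allow no other target in $[0,t)$. Such an event has positive probability.

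For the right lever, the sites are $(3w,h)$, the row $(jh,h)$ with $5w\le jh\le t-5w$, and $z=(5w,8h)$. A walker from the left enters at $(3w,h)$, follows the row, and visits $z$ last. Suppose that $r\in[t,4t/3)$ overtakes $z$, and take $d=x_r-t+6w$. Then $x_r-3d>t/3-18w>x_z$. The interval $[x_r-d,x_r)$ contains the end of the row, which is later than all targets of $[x_r-3d,x_r-d)$. This contradicts Lemma 2.

For the left lever, add a second row $(jh,4h)$ over the same range and move $z$ to $(t-5w,8h)$. The walker goes out along the first row, returns along the second, and visits $z$ last. The mirror argument, with $d=6w-x_r$, shows that $z$ is not overtaken in $[-t/3,0)$. The walker cannot pass $t$ before visiting $z$, because $z$ is always nearer.

For the inductive step, let $s=t_{i-1}$. Take the right lever on $[0,30s)$, whose last target $z$ has $x_z<10s$. Intersect it with an event depending on $[30s,900s)$ that forces the cells of length $s$ in $[31s,899s)$ to ascend. We can either put a left lever in each cell or use the inner local version of ascent. These choices give the two terms in (17).

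Suppose that $r\in[40s,1200s)$ overtakes $z$. Take $d=2s$ if $x_r\le899s$, and $d=x_r-898s$ otherwise. In both cases $[x_r-d,x_r)$ contains a whole cell of the ascending run, while $[x_r-3d,x_r-d)$ is covered by cells of the run further left. This contradicts Lemma 2, so we have a right lever of length $900s$.

The mirror construction gives left levers. It keeps the same last target, which still precedes everything to the right of the lever. ∎

We now prove the dichotomy. Consider the condition
$$\min\{u(l),v(l)\}\le\varepsilon_0\quad\text{and}\quad\delta(l)\le\varepsilon_0^2\qquad\text{for some }l.\tag{18}$$

**If (18) fails, (A) holds.** In this case $u(l),v(l)>\varepsilon_0$ for all large $l$. Since $u+v\to1$, (9) gives $\liminf lM(l)\ge\varepsilon_0/8$, and (6) gives (A).

**If (18) holds, (B) holds.** Let $s_0$ satisfy (18). Define $\gamma$ by $H^\gamma=2$, so that $\gamma<1/4$. We construct scales $s_j$ with
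$$\min\{u(s_j),v(s_j)\}\le\varepsilon_j:=\varepsilon_0(s_0/s_j)^\gamma .$$
The condition $\delta(s_j)\le\varepsilon_j^2$ is automatic, so Lemma 3 or its mirror applies at each stage. In alternative (i), set $s_{j+1}=Hs_j$; the direction is unchanged. In alternative (ii), set $s_{j+1}=s_j\varepsilon_j^{-2}$; the direction is reversed. For small enough $\varepsilon_0$, (12) bounds the new failure probability by $\varepsilon_j^2\le\varepsilon_{j+1}$.

Alternative (ii) occurs infinitely often. Otherwise (7) would give, say, $v(t)=O(t^{-\gamma})$. The quantities $900v(t_i)+\delta(t_i)$ would be summable, and (17) would imply $\inf_i\pi_i^+>0$. But a right lever prevents an ascent at one third of its length, so $\pi_i^+\le v(t_i/3)\to0$. Left levers exclude the other direction in the same way.

Let $R_1,R_2,\dots$ be the lengths supplied by alternative (ii). A length produced at stage $j$ satisfies
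$$cs_j/\varepsilon_j\le R_k\le C\varepsilon_js_{j+1},\tag{19}$$
so $R_{k+1}/R_k\to\infty$.

Take $t\in[2s_j,2s_{j+1}]$. At a stage of type (i), (8) gives $tM(t)\le2H\varepsilon_j$. At a stage of type (ii), (11) applies. By (19), the terms $(t/R_k)e^{-t/R_k}$ from all other stages have sum $o(1)$. Hence
$$tM(t)=\sum_k(t/R_k)e^{-t/R_k}+o(1).$$
The sum and its derivative with respect to $\ln t$ are bounded, so (6) gives (1).

At the stage producing $R_k$, we have $\ln(1/\varepsilon_j)\ge c\ln R_k$ for large $k$. Thus (8) and (12) give
$$tM(2t)\le Ce^{-ct/R_k}+Ct\,e^{-c\ln^2R_k}\qquad(t\ge R_k).$$
At $t=R_{k+1}/2$ the left side tends to $1/(2e)$, which forces $\ln R_{k+1}\ge c\ln^2R_k$. Taking $t=R_k^2$ gives the bound on $N(3R_k^2)$. This proves (B).

For later use, (7), (12) and the construction also show that for each $\eta>0$ there is $K$ such that, for large $k$,
$$u\le\eta\ \text{ throughout }[KR_k,R_{k+1}/K],\quad\text{or}\quad v\le\eta\ \text{ throughout it}.\tag{20}$$
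The two possibilities alternate with $k$.

**Dependence on the width.** Let $\tilde u,\tilde v$ be the analogues of $u(l),v(l)$ for the cells $[0,l)$ and $[l,2l)$, computed for the walk on the targets of $[-l,3l]$ started at $(-2l,0)$. They differ from $u,v$ by at most $\delta(l)$.

Write the ordinates as $w$ times fixed uniform variables. Ties have probability zero, so $\tilde u$ and $\tilde v$ are continuous in $w\ge0$. At $w=0$ the walk goes from left to right, and $\tilde v\le2e^{-l}$. Since $\kappa$ is locally bounded, choosing first $l$ large and then $w$ small establishes (18). At a width of type (B), $\min\{u(s_j),v(s_j)\}\to0$, so the same argument gives (18) at all nearby widths.

## 6. Statistics along a trajectory

It remains to show that the walker samples the distribution $N$. This requires that targets are not postponed indefinitely while it advances, a property closely related to the covering question of [7,8]. The idea of forcing a return with an empty interval comes from [8].

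**Lemma 5.** *Almost surely, every target precedes all targets sufficiently far to its right.*

*Proof.* By stationarity, it suffices to prove that $\Pr(G)=1$, where $G$ is the event that this holds for all targets in $[0,1]$.

*Case (B).* Put $y_i^\pm=-\ln\pi_i^\pm$, $\Lambda_k=\ln R_k$ and $Y_k=1+\max\{y_i^\pm:t_i\le R_k\}$. By (17),
$$y_{i+1}^\pm\le y_i^\pm+900\,y_{i-1}^\mp .\tag{21}$$
Use (20) with $\eta=1/3600$, and suppose that $u$ is the small quantity between $R_k$ and $R_{k+1}$. There are at most $\Lambda_{k+1}$ scales $t_i$ in this range. Except for a bounded number at its two ends, Lemma 4 gives $y_{i+1}^-\le y_i^-+1$. Each exceptional scale multiplies the running maximum by at most 901. Therefore
$$y_i^-\le CY_k+\Lambda_{k+1}\quad(t_i\le R_{k+1}/K),\qquad Y_{k+1}\le C\Lambda_{k+1}(Y_k+\Lambda_{k+1}),$$
where the second bound uses (21). It also holds when $v$ is the small quantity. Since $\Lambda_k^2\le C\Lambda_{k+1}$, induction gives $Y_k=O(\Lambda_k^3)$.

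For each large $k$ with $u$ small, we thus have a left lever of length $t\in(R_{k+1}/30K,R_{k+1}/K]$ and probability at least $\exp(-O(\Lambda_{k+1}^{3/2}))$. Put $S=\exp(\Lambda_{k+1}^{7/4})$. With probability tending to one, one of its disjoint translates in $[1,S]$ occurs. The last target $z$ of this lever has left gap at least $t/3$.

Apply the mirror of (10) at the stage producing $R_{k+1}$. The probability that any left gap of length at least $t/3$ ends in $[0,S]$ is at most $2S\exp(-c\Lambda_{k+1}^2)\to0$. With probability tending to one, $z$ is therefore later than all targets of $[0,1]$ and precedes all targets beyond $S$. Hence $\Pr(G)=1$.

*Case (A).* For large $s$, the interval $[s,2s)$ contains a target with right gap at least $10s$ with probability at least $sM(10s)\ge c$. Let $\mathcal K_s$ be the event that it contains one with right gap in $[10s,\beta s]$.

Take $k$ translates of the first event, spaced by $13s$, and use their independent inner local versions with margin $s$. With $\beta=26k$, a gap exceeding $\beta s$ forces a descent at scale $13ks$ unless the second cell is empty. Thus
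$$\varepsilon_0<u(13ks)\le(1-c)^k+k\Pr(\mathcal K_s)+e^{-13ks}.$$
Fixing $k$ large, we get $\Pr(\mathcal K_s)\ge c$ for all large $s$.

Let $p$ realize $\mathcal K_s$, and let $r$ overtake it. Then $r$ is later than every target of $[-s,x_r)$. Otherwise some $a\in[-s,x_p)$ would overtake $r$ on the left. The last target of $(x_a,x_a+9s]$ would be $p$ or lie to its left, hence in $(x_a,x_a+3s]$. This contradicts the mirror of Lemma 2.

Now put $m=s/4$ and examine $J_j=[s,jm]$ for increasing $j$, as long as $jm\le s^{5/4}$. Stop at the position $\sigma=(j+1)m$ as soon as both of the following hold:

- $J_j^m$ decides $J_j$;
- $J_j$ contains a pair $p,r$ realizing some $\mathcal K_{s'}$ with $s'\ge s$, and $x_r>(j-1)m$.

This is a stopping rule for the targets to the right of 0. If it succeeds, $r$ lies within $s/2$ of $\sigma$ and is later than all targets of $[-s,0]$. The events $\mathcal K_{s'}$ with $s'=(10\beta)^is$ have independent inner local versions with margins $s'/2$, and at least $c\ln s$ of them fit in the examined range. The failure probability is therefore at most
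$$(1-c)^{c\ln s}+4s^{1/4}\delta(s/4)=O(s^{-c}).$$

Condition on the targets to the left of a large $t$. Apply the rule from the origin $t$ with $s=t$, then from its stopping position with $s=t/2$, and so on while $s\ge s_*$. For a large fixed $s_*$, all attempts succeed with probability at least $1/2$. We obtain a target $r$ that is later than all of $[0,t]$ and lies within $s_*$ of the final position.

With probability $e^{-s_*-w}$, the next interval of length $s_*+w$ is empty. A walker cannot cross this interval before visiting $r$, so $G$ occurs. The conditional probability of $G$ is thus at least $\frac12e^{-s_*-w}$ for every large $t$. Lévy's zero-one law gives $\Pr(G)=1$. ∎

We can now finish the proof of the theorem. Fix $l$ and take $m>l+w+1$. Call an integer $i$ *regular* if:

- $J=[i-2m,i+2m]$ is decided by $J^m$;
- $[i+m,i+2m-w)$ is nonempty;
- all targets of $[i,i+1)$ precede all targets of $[i+m,i+2m]$.

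By Lemmas 1 and 5, the density of targets in irregular unit cells tends to zero as $m\to\infty$.

Any initial part of the actual trajectory is also a greedy walk on a large finite configuration. If $i>3m$ is regular, the trajectory therefore follows $\prec$ in $J$. Before passing $i+2m$, it must visit a target of $[i+m,i+2m]$, and hence all targets of $[i,i+1)$. The step from each of these is longer than $l$ exactly when that target is counted in $N(l)$.

Let $[-a_n,b_n]$ be the horizontal range after $n$ steps, and suppose $b_n\to\infty$. Apply the ergodic theorem and then let $m\to\infty$. Almost surely, $b_n(1+o(1))$ of the first $n$ steps start to the right of 0, and $b_n(N(l)+o(1))$ of those are longer than $l$. Reflection gives the same statement for the left side, with $a_n$. A side whose range stays bounded contributes finitely many steps. Since $a_n+b_n\to\infty$, the fraction of steps longer than $l$ tends to $N(l)$. ∎

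## 7. Conclusion

Confinement makes the steps of a greedy forager heavy-tailed at every finite width. The limiting distribution has infinite mean, and its tail reaches the order $l_0^2/(Ll)$, in the original units, at arbitrarily large $l$. The exponents above 2 fitted in [3,5], and the exponential law reported for thin strips, can therefore describe only limited ranges of lengths. In thin strips, long steps occur in an infinite sequence of exponential families, each lifting $lN(l)$ to the same limiting height $1/e$. This is reminiscent of the oscillations and outliers observed in [6], although the ratios $R_{k+1}/R_k$ diverge instead of approaching a fixed scaling factor.

We have not determined whether case (A) occurs at any width, nor which case holds at $L=10\,l_0$. The bounds (2) hold in either event. Condition (18) involves a single scale and may offer a way to settle these questions.
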